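\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Corollary \ref{cor:FR}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\id}{I}
\DeclareMathOperator{\ric}{Ric}

\numberwithin{equation}{section}

\begin{document}

\title[Gap theorems for pmc submanifolds]
{On the gap theorems for submanifolds with parallel mean curvature in product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Fetcu--Rosenberg gap theorem for complete submanifolds with parallel mean curvature in $M^n(c)\times\mathbb{R}$. It uses only the fundamental equations of a submanifold and the Bonnet--Myers theorem, covers both signs of $c$, and yields the optimal coefficient for the vertical term of the pinching condition.
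\end{abstract}

\maketitle

\section{Introduction}

Since the work of Simons \cite{JS} in 1968, gap theorems for submanifolds have usually been derived from a formula for the Laplacian of the second fundamental form $\sigma$. Nomizu and Smyth \cite{NS} carried the method over to hypersurfaces of constant mean curvature (cmc hypersurfaces), and Smyth \cite{S} to submanifolds whose mean curvature vector $H$ is parallel (pmc submanifolds). Complete $m$-dimensional pmc submanifolds of space forms with $|\sigma|^2\leq\frac{m^2}{m-1}|H|^2$ were studied in this way in \cite{AT,CN}.

The method was later extended to the product $M^n(c)\times\mathbb{R}$ of a space form with a line \cite{FOR,FR}, and recently to further product spaces \cite{FN}. Let $\xi$ be the unit vector field along the factor $\mathbb{R}$, and let $T$ be its component tangent to the submanifold. Fetcu and Rosenberg \cite{FR} showed that a bound on $|\sigma|$ and $|T|$ forces a complete non-minimal pmc submanifold of dimension $m\geq 3$ to be totally umbilical, under a condition on the angle between $H$ and $\xi$. Their proof rests on a long Simons type computation in the product. It also uses the Omori--Yau maximum principle, the matrix inequality of Li and Li \cite{LL} with its equality case, a theorem on reduction of codimension, and gap theorems for cmc hypersurfaces such as that of \cite{AdC}.

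In this paper we dispense with all of these tools. We observe that the pinching condition makes the submanifold compact. Its height function has constant Laplacian, so the submanifold lies in a slice $M^n(c)\times\{t\}$. There, umbilicity follows by evaluating one classical identity at two maximum points. The result is the following.

\begin{introA}
Let $c\neq 0$ and $n>m\geq 3$, and let $\Sigma^m$ be a complete non-minimal pmc submanifold of $M^n(c)\times\mathbb{R}$ on which $H$ makes a constant angle with $\xi$. Suppose that, for some constant $a>2c$,
$$
|\sigma|^2+a|T|^2\leq 2c+\frac{m^2}{m-1}|H|^2.
$$
Then $\Sigma^m$ is a totally umbilical cmc hypersurface of a totally geodesic $M^{m+1}(c)$ contained in a slice.
\end{introA}

This fails for $a=2c$. The main theorem of \cite{FR} and its hyperbolic counterpart (Theorems 4.4 and 4.5 there) are special cases.

\begin{introB}
Let $\Sigma^m$, $n>m\geq 3$, be a complete non-minimal pmc submanifold of $M^n(c)\times\mathbb{R}$. It is a totally umbilical cmc hypersurface of $M^{m+1}(c)$ in each of the following cases:
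\begin{enumerate}
\item $c>0$, $H$ makes a constant angle with $\xi$, and
$$|\sigma|^2+\tfrac{2c(2m+1)}{m}|T|^2\leq 2c+\tfrac{m^2}{m-1}|H|^2;$$
\item $c<0$, $H\perp\xi$, and
$$|\sigma|^2+\tfrac{2c(m+1)}{m}|T|^2\leq 4c+\tfrac{m^2}{m-1}|H|^2.$$
\end{enumerate}
\end{introB}

Several ingredients are borrowed, although we prove them in full. Lemma \ref{l:chen} is B.-Y. Chen's inequality \cite{BYC} with its remainder retained. Xu and Gu \cite{GX,XG} used estimates of this kind to obtain positive curvature from the same pinching in space forms. The strategy of proving compactness first also appears, with a conformal method, in \cite{MMRS}. The identities of Section \ref{s:simons} and the first maximum argument go back to \cite{NS,JS,S}. The second maximum argument is Gauchman's method \cite{G}, which was applied to pmc submanifolds in \cite{XHX}. For $m=3$ it reproves the pinching constant of Li--Li \cite{LL} and Chen--Xu \cite{CX}, in the spirit of the latter paper. Our contribution is the uniform curvature bound and the reduction to a slice in Proposition \ref{p:slice}, which make these elementary arguments sufficient.

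The paper \cite{FR} also contains two theorems on surfaces. As stated in its arXiv version, each omits a family of examples. We prove corrected statements in Theorem \ref{thm:surf}, which is not needed for the results above.

\section{Preliminaries}

Throughout, $M^n(c)$ is the simply connected space form of curvature $c\neq 0$, and $\Sigma^m$ is a connected immersed submanifold of $M^n(c)\times\mathbb{R}$ without boundary. We write $A_\nu$ for the shape operator of a normal vector $\nu$, and $H=\frac1m\trace\sigma$.

\begin{definition}
We call $\Sigma^m$ a \textit{pmc submanifold} if $\nabla^\perp H=0$; in that case $|H|$ is constant. We call it \textit{pseudo-umbilical} if $A_H=|H|^2\id$, and a \textit{vertical cylinder} if it is the product of a submanifold of $M^n(c)$ with $\mathbb{R}$.
\end{definition}

Let $h:\Sigma^m\to\mathbb{R}$ be the height function. Since $\xi$ is parallel, a pmc submanifold satisfies
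\begin{equation}\label{eq:height}
\nabla h=T,\qquad \Delta h=m\langle H,\xi\rangle,\qquad \nabla\langle H,\xi\rangle=-A_HT.
\end{equation}

Given an orthonormal tangent basis $\{e_i\}$, put $\sigma_{ij}=\sigma(e_i,e_j)$. For $i\neq j$, let $K_{ij}$ and $\bar K_{ij}$ be the sectional curvatures of the plane $e_i\wedge e_j$ in $\Sigma^m$ and in the product. The Gauss equation reads
\begin{equation}\label{eq:gauss}
K_{ij}=\bar K_{ij}+\langle\sigma_{ii},\sigma_{jj}\rangle-|\sigma_{ij}|^2,\qquad
\bar K_{ij}=c\big(1-\langle T,e_i\rangle^2-\langle T,e_j\rangle^2\big).
\end{equation}

We need two pointwise facts about the function
$$
D=|\sigma|^2-\frac{m^2}{m-1}|H|^2.
$$

\begin{lemma}\label{l:kernel}
Let $\Sigma^m$ be a non-minimal pmc submanifold with $\langle H,\xi\rangle$ constant. Wherever $T\neq 0$, the operator $A_H$ is singular and $D\geq 0$.
\end{lemma}

\begin{proof}
By \eqref{eq:height}, $A_HT=0$. At such a point $A_H$ thus has at most $m-1$ non-zero eigenvalues, and so
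$$
m^2|H|^4=(\trace A_H)^2\leq(m-1)|A_H|^2\leq(m-1)|H|^2|\sigma|^2.
$$
Dividing by $(m-1)|H|^2$ gives $D\geq 0$.
\end{proof}

\begin{lemma}[cf.\ \cite{BYC}]\label{l:chen}
Let $V=\frac{m}{m-1}H$. In any orthonormal basis,
$$
2K_{12}=2\bar K_{12}-D+|\sigma_{11}+\sigma_{22}-V|^2+\sum_{j\geq 3}|\sigma_{jj}-V|^2+2\sum_{j\geq 3}\sum_{i<j}|\sigma_{ij}|^2.
$$
\end{lemma}

\begin{proof}
The $m-1$ vectors $\sigma_{11}+\sigma_{22},\sigma_{33},\ldots,\sigma_{mm}$ have mean $V$. Their squared distances to $V$ therefore add up to
$$
\sum_i|\sigma_{ii}|^2+2\langle\sigma_{11},\sigma_{22}\rangle-\frac{m^2}{m-1}|H|^2.
$$
Adding the last term of the statement gives $D+2\langle\sigma_{11},\sigma_{22}\rangle-2|\sigma_{12}|^2$. By \eqref{eq:gauss}, this equals $D+2K_{12}-2\bar K_{12}$.
\end{proof}

\section{A Simons type formula for pmc submanifolds in a slice}\label{s:simons}

Only the diagonal entries of Simons' identity in a space form will be needed. Here $\Delta\sigma=\trace\nabla^2\sigma$ is formed with the tangent and normal connections, whose curvature tensors are $R$ and $R^\perp$.

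\begin{proposition}\label{p:simons}
Let $\Sigma^m$ be a pmc submanifold of $M^n(c)$. Let $\nu$ be a normal vector at a point, and let $\{e_i\}$ be an orthonormal basis with $A_\nu e_i=\lambda_ie_i$. Then
\begin{equation}\label{eq:simons}
\langle(\Delta\sigma)(e_1,e_1),\nu\rangle=\sum_{i>1}(\lambda_1-\lambda_i)\big(K_{1i}-|\sigma_{1i}|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
By the Codazzi equation $\nabla\sigma$ is totally symmetric, and its traces vanish because $H$ is parallel. Hence
\begin{align*}
(\Delta\sigma)(e_1,e_1)&=\sum_i\big(\nabla^2_{e_i,e_1}\sigma-\nabla^2_{e_1,e_i}\sigma\big)(e_i,e_1)\\
&=\sum_{i>1}\big\{R^\perp(e_i,e_1)\sigma_{1i}-\sigma(R(e_i,e_1)e_i,e_1)-\sigma(e_i,R(e_i,e_1)e_1)\big\}.
\end{align*}
Paired with $\nu$, the last two terms give $(\lambda_1-\lambda_i)K_{1i}$. For the first term, the Ricci equation gives
\begin{equation}\label{eq:ricci}
\langle R^\perp(e_i,e_1)\sigma_{1i},\nu\rangle=\langle[A_{\sigma_{1i}},A_\nu]e_i,e_1\rangle=-(\lambda_1-\lambda_i)|\sigma_{1i}|^2,
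\end{equation}
and \eqref{eq:simons} follows.
\end{proof}

\begin{corollary}
If $\Sigma^m$ is a pmc submanifold of $M^n(c)$ and $A_He_i=\lambda_ie_i$, then
\begin{equation}\label{eq:AH}
\frac12\Delta|A_H|^2=|\nabla A_H|^2+\sum_{i<j}(\lambda_i-\lambda_j)^2K_{ij}.
\end{equation}
\end{corollary}

\begin{proof}
Since $H$ is parallel, \eqref{eq:ricci} vanishes for $\nu=H$. Thus \eqref{eq:simons}, with $e_j$ in place of $e_1$, becomes $\langle(\Delta A_H)e_j,e_j\rangle=\sum_{i\neq j}(\lambda_j-\lambda_i)K_{ij}$. Multiply by $\lambda_j$ and sum over $j$.
\end{proof}

\section{Gap theorems for pmc submanifolds in $M^n(c)\times\mathbb{R}$}

We begin with the reduction to a slice.

\begin{proposition}\label{p:slice}
Let $\Sigma^m$, $m\geq 3$, be a complete non-minimal pmc submanifold of $M^n(c)\times\mathbb{R}$ with $\langle H,\xi\rangle$ constant. Suppose that, for some constant $a>2c$,
\begin{equation}\label{eq:pinch}
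|\sigma|^2+a|T|^2\leq 2c+\frac{m^2}{m-1}|H|^2.
\end{equation}
Then there is $\varepsilon>0$ such that every orthonormal triple $e_1,e_2,e_3$ satisfies
\begin{equation}\label{eq:curv}
K_{12}\geq 0\qquad\text{and}\qquad K_{12}+K_{13}\geq\varepsilon.
\end{equation}
Moreover, $\Sigma^m$ is compact and lies in a slice.
\end{proposition}

\begin{proof}
Write \eqref{eq:pinch} as
$$
D\leq 2c(1-|T|^2)-(a-2c)|T|^2.
$$
If $c<0$, the right-hand side is negative, so $T=0$ by Lemma \ref{l:kernel}. For either sign of $c$ we therefore have $\bar K_{ij}\geq c(1-|T|^2)$, and hence $2\bar K_{ij}-D\geq(a-2c)|T|^2$. Lemma \ref{l:chen}, applied also with $e_2$ and $e_3$ exchanged, now gives
\begin{align*}
2K_{12}&\geq(a-2c)|T|^2+|\sigma_{11}+\sigma_{22}-V|^2,\\
2K_{13}&\geq|\sigma_{22}-V|^2+2|\sigma_{12}|^2.
\end{align*}
In particular, all sectional curvatures are non-negative.

Suppose that $K_{12}+K_{13}\to 0$ along a sequence of orthonormal triples, at possibly varying points. Then all four squares above tend to zero. So $|T|$, $|\sigma_{11}|$ and $|\sigma_{12}|$ tend to zero, while $|\sigma_{22}|$ tends to the constant $|V|$. By \eqref{eq:gauss}, $K_{12}\to c\neq 0$, a contradiction. This proves \eqref{eq:curv}.

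It follows that $\ric\geq\varepsilon$, and $\Sigma^m$ is compact by the Bonnet--Myers theorem. The constant $\Delta h=m\langle H,\xi\rangle$ has zero integral, so $h$ is harmonic and hence constant.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $c\neq 0$ and $n>m\geq 3$, and let $\Sigma^m$ be a complete non-minimal pmc submanifold of $M^n(c)\times\mathbb{R}$ on which $H$ makes a constant angle with $\xi$. Suppose that \eqref{eq:pinch} holds for some constant $a>2c$. Then $\Sigma^m$ is a totally umbilical cmc hypersurface of a totally geodesic $M^{m+1}(c)$ contained in a slice.
\end{theorem}

\begin{proof}
By Proposition \ref{p:slice}, $\Sigma^m$ is a compact pmc submanifold of a slice $M^n(c)$. Let $\phi=\sigma-\langle\cdot,\cdot\rangle H$. As $m\geq 3$ and $H\neq 0$, condition \eqref{eq:pinch} gives
\begin{equation}\label{eq:phi}
|\phi|^2=|\sigma|^2-m|H|^2\leq 2c+\frac{m}{m-1}|H|^2<2(c+|H|^2).
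\end{equation}

\textbf{Step I: $\Sigma^m$ is pseudo-umbilical.} Consider a maximum point of $|A_H|^2$. There, \eqref{eq:AH} and \eqref{eq:curv} show that $K_{ij}=0$ whenever $\lambda_i\neq\lambda_j$. If the $m\geq 3$ eigenvalues were not all equal, we could number them so that $\lambda_1\neq\lambda_2$ and $\lambda_1\neq\lambda_3$. Then $K_{12}+K_{13}=0$, contrary to \eqref{eq:curv}. Hence the function
$$
\big|A_H-|H|^2\id\big|^2=|A_H|^2-m|H|^4
$$
vanishes at its maximum, and so everywhere. Equivalently, all values of $\phi$ are orthogonal to $H$.

\textbf{Step II: $\phi=0$.} Let $\mu$ be the maximum of $|\phi(v,v)|$ over the unit tangent bundle, and suppose that $\mu>0$. Choose a unit tangent vector $e_1$ and a unit normal $\nu$, at a point $p$, with $\phi(e_1,e_1)=\mu\nu$.

By Step I, $\nu\perp H$, so $\langle A_\nu v,v\rangle=\langle\phi(v,v),\nu\rangle$. On unit vectors this quadratic form takes values in $[-\mu,\mu]$, and it equals $\mu$ at $e_1$. We may thus complete $e_1$ to an orthonormal eigenbasis of $A_\nu$, with eigenvalues satisfying
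$$
\lambda_1=\mu,\qquad|\lambda_i|\leq\mu,\qquad\sum_i\lambda_i=0.
$$
For $i>1$ put $b_i=|\sigma_{1i}|^2=|\phi(e_1,e_i)|^2$, and let $B=\sum_{i>1}b_i$ and $S=\sum_{i\geq 1}\lambda_i^2$. Then
\begin{equation}\label{eq:SB}
S+2B\leq\sum_i|\phi(e_i,e_i)|^2+2B\leq|\phi|^2.
\end{equation}
By \eqref{eq:gauss} and Step I, $K_{1i}=c+|H|^2+\mu\lambda_i-b_i$.

Extend $e_1$ and $\nu$ by parallel transport, in the tangent and normal bundles, along the geodesics issuing from $p$. The function $\langle\phi(e_1,e_1),\nu\rangle$ has a maximum at $p$. Since $\nabla\phi=\nabla\sigma$, its Laplacian at $p$ is given by \eqref{eq:simons}, and so
$$
\sum_{i>1}(\mu-\lambda_i)\big(c+|H|^2+\mu\lambda_i-2b_i\big)\leq 0.
$$
Now $\sum_{i>1}(\mu-\lambda_i)=m\mu$ and $\sum_{i>1}(\mu-\lambda_i)\lambda_i=-S$. Dividing by $\mu$, we obtain
\begin{equation}\label{eq:Q}
m(c+|H|^2)\leq Q,\qquad\text{where}\quad Q=S+2\sum_{i>1}\Big(1-\frac{\lambda_i}{\mu}\Big)b_i.
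\end{equation}

We claim that $Q\leq\frac m2(S+2B)$. For $m\geq 4$ this is clear, since $Q\leq S+4B$. For $m=3$, after exchanging $e_2$ and $e_3$ if necessary, we have $\lambda_2=-\frac{1+t}{2}\mu$ and $\lambda_3=-\frac{1-t}{2}\mu$ with $0\leq t\leq 1$. Then
$$
Q=S+3B+t(b_2-b_3)\qquad\text{and}\qquad S=\tfrac12(3+t^2)\mu^2\geq 2t\mu^2.
$$
Also $b_2\leq\mu^2$, because $2\phi(e_1,e_2)=\phi(v_+,v_+)-\phi(v_-,v_-)$ for the unit vectors $v_\pm=(e_1\pm e_2)/\sqrt2$. Hence $t(b_2-b_3)\leq S/2$, which proves the claim.

The claim, \eqref{eq:SB} and \eqref{eq:Q} give $2(c+|H|^2)\leq|\phi|^2$ at $p$, contradicting \eqref{eq:phi}. Therefore $\phi=0$, that is, $\Sigma^m$ is totally umbilical.

Finally, view $M^n(c)$ as a quadric in Euclidean or Lorentzian space $\mathbb{R}^{n+1}$, with position vector $x$. Since $\phi=0$ and $\nabla^\perp H=0$, the sections of $\mathbb{R}x\oplus T\Sigma^m\oplus\mathbb{R}H$ are closed under differentiation. This bundle is therefore a fixed $(m+2)$-dimensional subspace. It meets $M^n(c)$ in a totally geodesic $M^{m+1}(c)$ containing $\Sigma^m$.
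\end{proof}

\begin{corollary}[{\cite[Theorems 4.4 and 4.5]{FR}}]\label{cor:FR}
Let $\Sigma^m$, $n>m\geq 3$, be a complete non-minimal pmc submanifold of $M^n(c)\times\mathbb{R}$. It is a totally umbilical cmc hypersurface of $M^{m+1}(c)$ in each of the following cases:
\begin{enumerate}
\item $c>0$, $H$ makes a constant angle with $\xi$, and $D+\frac{2c(2m+1)}{m}|T|^2\leq 2c$;
\item $c<0$, $H\perp\xi$, and $D+\frac{2c(m+1)}{m}|T|^2\leq 4c$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), apply Theorem \ref{thm:main} with $a=\frac{2c(2m+1)}{m}>2c$. In case (2) we have $D+\frac{2c}{m}|T|^2\leq 2c+2c(1-|T|^2)\leq 2c$, so the theorem applies with $a=\frac{2c}{m}>2c$.
\end{proof}

\begin{remark}
The condition $a>2c$ is sharp for both signs of $c$. The vertical cylinder over a non-minimal geodesic sphere of $M^m(c)\subset M^n(c)$ is a complete pmc submanifold with $H\perp\xi$, $|T|=1$ and $D=0$. It satisfies \eqref{eq:pinch} with $a=2c$.
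\end{remark}

We close with the case of surfaces. The hypotheses below are those of Theorems 4.6 and 4.7 in the arXiv version of \cite{FR}. We use two standard properties of a complete surface with Gaussian curvature $K\geq 0$: the areas of concentric balls satisfy $|B_{2r}|\leq 4|B_r|$ (Bishop--Gromov), and bounded subharmonic functions are constant (Huber \cite{H}).

\begin{theorem}\label{thm:surf}
Let $\Sigma^2$ be a complete non-minimal pmc surface in $M^n(c)\times\mathbb{R}$, $n>2$.
\begin{enumerate}
\item Suppose that $c>0$, $\langle H,\xi\rangle$ is constant, and $|\sigma|^2+3c|T|^2\leq 4|H|^2+2c$. Then $\Sigma^2$ lies in a slice. Either it is pseudo-umbilical, or its image is a product of circles $\mathbb{S}^1(r_1)\times\mathbb{S}^1(r_2)\subset M^n(c)\subset\mathbb{R}^{n+1}$ with $r_1\neq r_2$.
\item Suppose that $c<0$, $H\perp\xi$, and $|\sigma|^2+5c|T|^2\leq 4|H|^2+4c$. Then either $\Sigma^2$ is pseudo-umbilical and lies in a slice, or it is a vertical cylinder.
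\end{enumerate}
\end{theorem}

\begin{proof}
The Gauss equation is $2K=2c(1-|T|^2)-D$. In case (1) it gives $2K\geq c|T|^2\geq 0$. Integrate $\Delta h=2\langle H,\xi\rangle$ against $\max\{2r-\operatorname{dist}(p,\cdot),0\}$, for a fixed point $p$. As $|\nabla h|\leq 1$, we get
$$
2r|\langle H,\xi\rangle|\,|B_r|\leq|B_{2r}|\leq 4|B_r|
$$
for all $r>0$. Thus $H\perp\xi$ in both cases. The ambient curvature term in the Codazzi equation for $A_H$ is then zero, so $(\nabla_XA_H)Y=(\nabla_YA_H)X$.

Suppose that $A_H$ has constant eigenvalues $\lambda_1\neq\lambda_2$ on an open set. In a local orthonormal eigenframe, the last equation reads $\nabla_{e_1}e_2=-\nabla_{e_2}e_1$. The two sides are orthogonal, so both vanish. Hence the frame is parallel and $K=0$ on that set.

By Lemma \ref{l:kernel}, this applies to the set $\{T\neq 0\}$, where the eigenvalues are $0$ and $2|H|^2$ and where $D\geq 0$. In case (1) this set is empty, since $2K\geq c|T|^2$. In case (2) we have $2c(1-|T|^2)=D\geq 0$ on it, so $|T|=1$ there. By connectedness, in case (2) either $\xi$ is everywhere tangent and $\Sigma^2$ is a vertical cylinder, or $T=0$ and $K\geq-c>0$.

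We may now assume that $\Sigma^2$ lies in a slice and $K\geq 0$. By \eqref{eq:AH}, the bounded function $|A_H|^2$ is subharmonic, hence constant. So $\lambda_1$ and $\lambda_2$ are constant. If they are equal, $\Sigma^2$ is pseudo-umbilical.

Otherwise $K=0$, so we are in case (1), and the universal cover has Euclidean coordinates $u_1,u_2$ along $e_1,e_2$. Equation \eqref{eq:ricci} with $\nu=H$ gives $\sigma_{12}=0$. The Codazzi equation gives $\nabla^\perp_{e_2}\sigma_{11}=\nabla^\perp_{e_1}\sigma_{22}=0$. Since $\sigma_{11}+\sigma_{22}=2H$, both $\sigma_{11}$ and $\sigma_{22}$ are parallel. The position vector $x\in\mathbb{R}^{n+1}$ thus satisfies
$$
\partial_1\partial_2x=0,\qquad\partial_i^3x=-(c+|\sigma_{ii}|^2)\,\partial_ix.
$$
Hence $x=\gamma_1(u_1)+\gamma_2(u_2)$, where $\gamma_i$ is a unit-speed circle of radius $r_i=(c+|\sigma_{ii}|^2)^{-1/2}$. The planes of these circles are orthogonal, since $\partial_1x\perp\partial_2x$. Finally, $r_1^{-2}-r_2^{-2}=2(\lambda_1-\lambda_2)\neq 0$.
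\end{proof}

\begin{remark}
The statements in the arXiv version of \cite{FR} list only the tori with $r_1^2+r_2^2=1/c$ in case (1), and no cylinders in case (2). The additional surfaces do occur. For $c>0$, take $r_1\neq r_2$ and $s\neq 0$ with $r_1^2+r_2^2+s^2=1/c$. The torus $\mathbb{S}^1(r_1)\times\mathbb{S}^1(r_2)\times\{s\}\subset M^4(c)$ is pmc and flat, so $|\sigma|^2=4|H|^2+2c$. It is not pseudo-umbilical and lies in no totally geodesic $M^3(c)$. For $c<0$, the vertical cylinder over a circle has $H\perp\xi$, $|T|=1$ and $|\sigma|^2=4|H|^2$. It satisfies the hypothesis of case (2), because $5c<4c$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AdC} H. Alencar and M. do Carmo, \textit{Hypersurfaces with constant mean curvature in spheres}, Proc. Amer. Math. Soc. 120 (1994), 1223--1229.

\bibitem{AT} K. O. Ara\'ujo and K. Tenenblat, \textit{On submanifolds with parallel mean curvature vector}, Kodai Math. J. 32 (2009), 59--76.

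\bibitem{BYC} B.-Y. Chen, \textit{Some pinching and classification theorems for minimal submanifolds}, Arch. Math. 60 (1993), 568--578.

\bibitem{CX} Q. Chen and S. L. Xu, \textit{Rigidity of compact minimal submanifolds in a unit sphere}, Geom. Dedicata 45 (1993), 83--88.

\bibitem{CN} Q.-M. Cheng and K. Nonaka, \textit{Complete submanifolds in Euclidean spaces with parallel mean curvature vector}, Manuscripta Math. 105 (2001), 353--366.

\bibitem{FN} D. Fetcu and S. Nardulli, \textit{Simons formulas in complex space forms and product spaces}, arXiv:2608.14238.

\bibitem{FOR} D. Fetcu, C. Oniciuc, and H. Rosenberg, \textit{Biharmonic submanifolds with parallel mean curvature in $\mathbb{S}^n\times\mathbb{R}$}, arXiv:1109.6138.

\bibitem{FR} D. Fetcu and H. Rosenberg, \textit{On complete submanifolds with parallel mean curvature in product spaces}, Rev. Mat. Iberoam. 29 (2013), 1283--1306. Theorem numbers refer to arXiv:1112.3452.

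\bibitem{G} H. Gauchman, \textit{Minimal submanifolds of a sphere with bounded second fundamental form}, Trans. Amer. Math. Soc. 298 (1986), 779--791.

\bibitem{GX} J.-R. Gu and H.-W. Xu, \textit{The sphere theorems for manifolds with positive scalar curvature}, arXiv:1102.2424.

\bibitem{H} A. Huber, \textit{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957), 13--72.

\bibitem{LL} A.-M. Li and J.-M. Li, \textit{An intrinsic rigidity theorem for minimal submanifolds in a sphere}, Arch. Math. 58 (1992), 582--594.

\bibitem{MMRS} M. Magliaro, L. Mari, F. Roing, and A. Savas-Halilaj, \textit{Sharp pinching theorems for complete submanifolds in the sphere}, arXiv:2401.17861.

\bibitem{NS} K. Nomizu and B. Smyth, \textit{A formula of Simons' type and hypersurfaces with constant mean curvature}, J. Differential Geom. 3 (1969), 367--377.

\bibitem{JS} J. Simons, \textit{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.

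\bibitem{S} B. Smyth, \textit{Submanifolds of constant mean curvature}, Math. Ann. 205 (1973), 265--280.

\bibitem{XG} H.-W. Xu and J.-R. Gu, \textit{An optimal differentiable sphere theorem for complete manifolds}, arXiv:1005.2557.

\bibitem{XHX} H.-W. Xu, F. Huang, and F. Xiang, \textit{An extrinsic rigidity theorem for submanifolds with parallel mean curvature in a sphere}, Kodai Math. J. 34 (2011), 85--104.

\end{thebibliography}

\end{document}
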